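\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\NN}{{\mathbb N}}

\title{Superstrict singularity in James spaces by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A count of step sequences gives a short proof that the inclusion $J_p\to J_q$ of James spaces is superstrictly singular for $0<p<q<\infty$. The argument needs neither the Borsuk--Ulam theorem nor any combinatorial substitute for it, and it is the same for real and complex scalars.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T:X\to Y$ is said to be
\begin{enumerate}
\item \emph{strictly singular} if, for each $\epsilon>0$, the subspaces of $X$ on which $\|Tx\|\ge\epsilon\|x\|$ are all finite dimensional;
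\item \emph{superstrictly singular} (or \emph{finitely strictly singular}) if, for each $\epsilon>0$, the dimensions of these subspaces have a common finite bound.
\end{enumerate}
Between Banach spaces, the operators of the second kind form a closed operator ideal that contains the compact operators~\cite{M,P}. The standard noncompact example is the inclusion of $\ell^p$ in $\ell^q$ for $p<q$; see~\cite{P,SSTT}.

For $0<p<\infty$, the \emph{James space} $J_p$ (see~\cite{J,R}) consists of the real or complex sequences $x\in c_0$ for which
\[
\|x\|_{J_p}=\sup\Big\{\Big(\sum_{j=1}^{m}|x_{i_j}-x_{i_{j-1}}|^p\Big)^{1/p}: m\ge1,\ i_0<\dots<i_m\Big\}
\]
is finite. For $p<1$ this is only a quasi-norm, which will make no difference below. Read~\cite{R} used the strict singularity of the inclusions $J_p\to J_q$, $p<q$, to build a strictly singular operator with no nontrivial closed invariant subspace. Chalendar, Fricain and Timotin~\cite{CFT}, and independently Popov and Troitsky, proved that these inclusions are superstrictly singular; the two proofs were published together in~\cite{CFPTT}.

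Both proofs pass through the \emph{zigzag lemma}: every $n$-dimensional subspace of real $c_0$ contains a unit vector that takes the values $1$ and $-1$ alternately at $n$ indices. This lemma had appeared earlier in work of Voigt~\cite{V}. In~\cite{CFT} it is obtained by showing that a certain union of faces of a cube is a sphere and then applying the Borsuk--Ulam theorem. The other proof in~\cite{CFPTT} rests on the combinatorics of polytopes. One can also deduce it from Ky Fan's covering theorem~\cite{F}, which is itself a strengthening of the Borsuk--Ulam theorem.

The purpose of this note is to prove the superstrict singularity (Theorem~\ref{th:main}) without the zigzag lemma. Suppose that $\|x\|_{J_p}\le C\|x\|_\infty$ on a subspace of dimension~$n$. We show that its unit ball in the supremum norm is covered by a number of balls of radius $1/2$ which, for fixed $C$, is polynomial in $n$. Comparing volumes, at least $2^n$ such balls are needed; hence $n$ is bounded.

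The ingredients are classical: Auerbach's choice of a basis, the volume bound for coverings, and the coding of functions by step functions, familiar from the theory of metric entropy~\cite{KT}. Playing a polynomial count of restrictions to a finite set against an exponential bound is an idea known from~\cite{VC}. The passage from the supremum norm to $J_q$ is that of~\cite{CFT}, where it is adapted from~\cite{SSTT}.

\section{Main results}

The place of the zigzag lemma is taken by the next estimate, which is proved in Section~\ref{se:proof}.

\begin{Lem}\label{le:count}
Let $0<p<\infty$, and let $E\subset J_p$ be a subspace of finite dimension $n\ge1$ such that $\|x\|_{J_p}\le C\|x\|_\infty$ for all $x\in E$. Then
\begin{equation}\label{eq:count}
2^n\le \big(aKn^{p+1}\big)^K,
\end{equation}
where $K=1+(16C)^p$ and $a$ is an absolute constant.
\end{Lem}

\begin{Thm}[\cite{CFT,CFPTT}]\label{th:main}
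For $0<p<q<\infty$, the inclusion $J_p\to J_q$ is superstrictly singular.
\end{Thm}

\begin{proof}
Fix $\epsilon>0$, and let $E\subset J_p$ be an $n$-dimensional subspace on which $\|x\|_{J_q}\ge\epsilon\|x\|_{J_p}$. Two coordinates of $x$ differ by at most $2\|x\|_\infty$, so
\[
\epsilon^q\|x\|_{J_p}^q\le\|x\|_{J_q}^q\le(2\|x\|_\infty)^{q-p}\|x\|_{J_p}^p\qquad(x\in E).
\]
Thus Lemma~\ref{le:count} applies with $C=2\epsilon^{-q/(q-p)}$. Since $K$ depends only on $p$, $q$ and $\epsilon$, the right side of~\eqref{eq:count} is a constant times a fixed power of $n$. Therefore $n$ is bounded in terms of $p$, $q$ and $\epsilon$.
\end{proof}

We recall from~\cite{CFT} the application to invariant subspaces. Read's operator~\cite{R} acts on $\ell^2\oplus(\bigoplus_i J_{p_i})_{\ell^2}$, where $1<p_1<p_2<\cdots$. It differs by a compact operator from $0\oplus W$, where $W(x_1,x_2,\dots)=(0,\beta_1x_1,\beta_2x_2,\dots)$ and $\beta_i\to0$.

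\begin{Cor}[\cite{CFT,CFPTT}]
The operator constructed in~\cite{R} is superstrictly singular.
\end{Cor}

\begin{proof}
Keeping only the first $N$ weights of $W$ gives a finite sum of operators that factor through the inclusions $J_{p_i}\to J_{p_{i+1}}$. The inclusions are contractions, so this sum is within $\sup_{i>N}|\beta_i|$ of $W$. Now use Theorem~\ref{th:main} and the ideal properties quoted in the introduction.
\end{proof}

\section{The counting lemma}\label{se:proof}

The \emph{oscillation} of a sequence $x$ on a set $I\subset\NN=\{1,2,\dots\}$ is $\sup_{i,j\in I}|x_i-x_j|$. The following observation is all that we need to know about $J_p$.

\begin{Lem}\label{le:cut}
If $\|x\|_{J_p}\le C$ and $\delta>0$, then $\NN$ can be partitioned into at most $1+(C/\delta)^p$ intervals, on each of which $x$ has oscillation at most $\delta$.
\end{Lem}

\begin{proof}
Starting from $1$, take consecutive intervals, each as long as the bound on the oscillation allows. If such an interval is finite and $t$ is the index just after it, then $|x_t-x_r|>\delta$ for some $r$ in the interval. So $m$ finite intervals give $m$ such pairs, with $r_1<t_1\le r_2<t_2\le\dots\le r_m<t_m$, whence $m\delta^p\le C^p$. The process therefore ends with an infinite interval after at most $(C/\delta)^p$ finite ones.
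\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:count}]
Let $B=\{x\in E:\|x\|_\infty\le1\}$, so that $\|x\|_{J_p}\le C$ on $B$.

We first find a small set of coordinates that controls the norm on $E$. Choose $u^1,\dots,u^n\in B$ whose determinant, in some fixed basis of $E$, has the largest possible modulus. By Cramer's rule, every $x\in B$ has the form $\sum_j c_ju^j$ with $|c_j|\le1$. Apply Lemma~\ref{le:cut} to each $u^j$ with $\delta=1/(2n)$, and let $S$ be the set of left endpoints of all the resulting intervals. Then
\[
|S|\le n\big(1+(2nC)^p\big)\le Kn^{p+1}.
\]
Given $i\in\NN$, let $s$ be the largest element of $S$ with $s\le i$. In each of the $n$ partitions, $s$ and $i$ lie in the same interval. Thus $|u^j_i-u^j_s|\le1/(2n)$ for all $j$, and so $|x_i-x_s|\le\frac12\|x\|_\infty$ for all $x\in E$. It follows that
\begin{equation}\label{eq:norming}
\|x\|_\infty\le2\max_{s\in S}|x_s|\qquad(x\in E).
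\end{equation}

Next we code the vectors of $B$. Fix a finite set $A$ of scalars such that every scalar of modulus at most $1$ is within $1/16$ of a point of $A$, and put $a=|A|$. Given $x\in B$, apply Lemma~\ref{le:cut} with $\delta=1/16$. On each of the at most $K$ intervals, replace $x$ by a constant from $A$ within $1/16$ of the first value of $x$ there. This gives a step sequence $\tilde x$ with $\|x-\tilde x\|_\infty\le1/8$. Call the restriction of $\tilde x$ to $S$ the \emph{code} of $x$. To specify it, it suffices to list, for each interval that meets $S$, its first point in $S$ and the value of $\tilde x$ at that point. Repeating an entry if necessary, we get a list of $\lfloor K\rfloor$ elements of $S\times A$. So there are at most $(a|S|)^K$ codes.

If $x,y\in B$ have the same code, then $|x_s-y_s|\le1/4$ for $s\in S$, and $\|x-y\|_\infty\le1/2$ by~\eqref{eq:norming}. Choosing one vector for each code, we cover $B$ by at most $(a|S|)^K$ translates of $\frac12B$. The volume in $E$ of each translate is $2^{-n}$ times that of $B$ (or $4^{-n}$ times, for complex scalars). Hence $2^n\le(a|S|)^K\le(aKn^{p+1})^K$.
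\end{proof}

This completes the proof of Theorem~\ref{th:main}. The remark that follows concerns only the size of the bound on the dimension.

\begin{Rem}
For fixed $p$, inequality~\eqref{eq:count} gives $n/\log n=O(C^p)$, while the zigzag lemma gives $n=O(C^p)$ for real scalars. This last order can also be reached with volumes. Let $E$ be real and let $\mu$ be Lebesgue measure on $E$, with $\mu(B)=1$. We use the Brunn--Minkowski inequality~\cite{G} in the form $\mu((1-\theta)B+\theta L)\ge\mu(L)^\theta$, for a convex body $L\subset E$ and $0<\theta<1$.

For $I\subset\NN$ put $L_I=\{x\in B: x_i\le1/2\text{ for all }i\in I\}$. Let $V_I$ be the set of $x\in B$ whose first coordinate of largest modulus is positive and has its index in $I$. Then $w(I)=\mu(V_I)$ is a measure on $\NN$ of total mass $1/2$. The set $(1-\theta)B+\theta L_I$ lies in $B$ and meets $V_I$ only inside $(1-\theta/2)V_I$. Therefore
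\[
\mu(L_I)^\theta\le1-w(I)\big(1-(1-\theta/2)^n\big).
\]
Both sides equal $1$ at $\theta=0$, and comparing derivatives there gives $\mu(L_I)\le e^{-nw(I)/2}$.

By symmetry $\mu(L_{\{i\}})\ge1/2$, so $w(\{i\})<2/n$ for every $i$. We can thus choose $\lfloor n/10\rfloor$ consecutive intervals $I$ with $3/n\le w(I)<5/n$. For each of them $\mu(L_I\cup(-L_I))\le2e^{-3/2}<1/2$, and every vector of $B$ outside $L_I\cup(-L_I)$ has oscillation greater than $1$ on $I$. By averaging, some $x\in B$ has oscillation greater than $1$ on at least half of these intervals. Hence $C^p\ge\|x\|_{J_p}^p\ge\frac12\lfloor n/10\rfloor$.
\end{Rem}

\end{document}
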